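\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{theorem}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{table}{section}
\def\bC{\mathbb{C}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\rC{\mathrm{C}}
\def\Pic{\mathrm{Pic}}
\def\Res{\mathrm{Res}}
\def\Tr{\mathrm{Tr}}
\def\ve{\varepsilon}

\title{\bf Siegel Disks on K3 Surfaces without Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Iwasaki and Takada proved that the Picard numbers of K3 surfaces carrying an
automorphism with a Siegel disk are exactly $0, 2, \dots, 18$.
We give a short proof that needs no computer.
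One construction yields, for each of the ten values, a K3 surface without curves
and an automorphism whose only fixed point is the center of a Siegel disk.
Curves are excluded by comparing a resultant with Hadamard's bound for a determinant.
\end{abstract}

\section{Introduction} \label{sec:intro}

Let $X$ be a complex K3 surface and $\eta$ a nonzero holomorphic $2$-form on it.
The cup product makes $H^2(X,\bZ)$ a {\sl K3 lattice}, by which we mean an even
unimodular lattice of signature $(3,19)$.
The integral classes orthogonal to $\eta$ form the lattice $\Pic(X)$, and its rank
$\rho(X)$ is the {\sl Picard number}.
An automorphism $f$ of $X$ multiplies $\eta$ by a number $\delta$ of modulus one,
its {\sl special eigenvalue}.
At every fixed point $p$ we then have $\det (df)_p = \delta$.

Two nonzero numbers $\alpha_1, \alpha_2$ are {\sl multiplicatively independent} if
$\alpha_1^m \alpha_2^n \neq 1$ for all integers $(m,n) \neq (0,0)$.
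A fixed point $p$ is the center of a {\sl Siegel disk} if, in suitable holomorphic
coordinates at $p$, the map $f$ reads $(z_1,z_2) \mapsto (\alpha_1 z_1, \alpha_2 z_2)$
with $\alpha_1, \alpha_2$ multiplicatively independent and of modulus one.

The first Siegel disks on K3 surfaces are due to McMullen \cite{McMullen1}, in Picard
number $0$.
Picard number $8$ was obtained by Oguiso \cite{Oguiso}, and $12$ by Iwasaki and
Takada \cite{IT1}, who went on to determine all possible values
\cite[Theorem 1.1]{IT2}.
We reprove their theorem in the following slightly stronger form.

\begin{theorem} \label{thm:main}
If an automorphism of a K3 surface $X$ has a Siegel disk, then
$\rho(X) \in \{0,2,4,\dots,18\}$.
Conversely, for every $\rho$ in this set there are a K3 surface $X$ with
$\rho(X) = \rho$ and an automorphism $f$ of $X$ with a Siegel disk.
They can be chosen so that $X$ contains no compact curve and $f$ has exactly one
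fixed point.
\end{theorem}

The first assertion takes a few lines, and the work lies in the converse.
In \cite{IT2} the examples come from a computer enumeration of hypergeometric lattices,
followed by a computation of their root systems and a correction by a Weyl group element.
Most of the surfaces used there contain $(-2)$-curves.
Their treatment calls for the fixed point formulas of Saito and Toledo--Tong and for
index calculations on Dynkin configurations.
For $\rho = 2$ it also calls for Grothendieck residues and computer algebra over a number field.

We prevent curves from occurring in the first place.
We construct a K3 lattice with an isometry of characteristic polynomial $\varphi$ which
is isomorphic at every prime to the cyclic module $\bZ[z]/(\varphi)$.
The determinant of a primitive invariant sublattice is then a resultant of two factors
of $\varphi$.
On the other hand, the orbit of a $(-2)$-class spans a definite lattice of some rank $k$
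whose determinant is at most $2^k$ in absolute value.
So there are no curves once a few resultants are large enough.
If moreover the trace is $-1$, then McMullen's argument with a single fixed point
applies, whatever the Picard number.
What remains is to write down ten polynomials, and their properties can be checked by hand.

Several ingredients are borrowed.
The trace $-1$ argument is from \cite{McMullen1}.
It is also used in \cite{IT2} for $\rho = 4, 6, 12, 14$, on surfaces without curves when
$\rho = 6, 14$.
The integrality test for multiplicative independence is from \cite[Lemma 7.1]{IT2}, and
cyclic lattices with $z^2-1$ dividing $\varphi$ occur in \cite{IT1,IT2}.
Adjusting the signature of a trace form by class field theory is a method of Gross and
McMullen \cite{GM}, developed much further in \cite{BT,Bayer,Takada}.
The role of resultants in gluing is explained in \cite{McMullen2}.
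Building Salem polynomials from sums of interlacing fractions is a technique of McKee
and Smyth \cite{MS1,MS2}.
We prove what we need of all this.
The substantial results quoted without proof are the Torelli theorem with the surjectivity
of the period map, the two classical Lefschetz formulas, a standard fact on local norms
(Theorem \ref{thm:cft}) and the linearization theorem (Theorem \ref{thm:lin}).

The article is arranged as follows.
In \S\ref{sec:lat} we attach a lattice isometry to any polynomial data satisfying four
numerical conditions.
In \S\ref{sec:poly} we give such data for every $\rho$.
In \S\ref{sec:fpf} we pass to the K3 surface and find the multipliers at the fixed point.
Theorem \ref{thm:main} is proved in \S\ref{sec:SD}.

\section{Method of Cyclic Lattices} \label{sec:lat}

Throughout, $w = z + z^{-1}$.
A {\sl Salem trace polynomial} is a monic irreducible $R \in \bZ[w]$ of degree at least $2$
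with one root $\tau_0 > 2$ and all other roots in $(-2,2)$.
The polynomial $S(z) := z^{\deg R} R(w)$ is then irreducible, because a real
$w \in (-2,2)$ gives a non-real $z$.
It has a root $\lambda > 1$, so none of its roots is a root of unity.

For $j \ge 3$ let $\rC_j(z)$ be the $j$-th cyclotomic polynomial and $\Psi_j(w)$ the
minimal polynomial of $\omega_j := 2\cos(2\pi/j)$.
Given a Salem trace polynomial $R$ and a finite set $J$ of prime powers $j \ge 3$, put
$$
\Psi := \prod_{j \in J} \Psi_j, \qquad \Phi := R\,\Psi, \qquad
r_j := \prod_{\Psi_j(\beta)=0} R(\beta), \qquad
\ve_j := \mathrm{sign} \prod_{\Psi_j(\beta)=0} \Psi'(\beta).
$$

\begin{definition} \label{def:adm}
The pair $(R,J)$ is of {\sl type} A if $\deg \Phi = 10$.
It is of {\sl type} B if $\deg R = 11$, $J = \emptyset$ and $|R(\pm 2)| = 1$.
A pair of either type is {\sl admissible} if the following conditions hold.
\begin{enumerate}
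\setlength{\itemsep}{-1pt}
\item[(C1)] The sum of the roots of $\Phi$ is $-1$.
\item[(C2)] $\ve_j r_j \ge 2^{\deg \Psi_j}$ for every $j \in J$.
\item[(C3)] For type A, $|R(2)| \ge 2$ and $|R(-2)| \ge 2$, and at least one inequality
here or in (C2) is strict.
\item[(C4)] $R$ has a root $\tau \in (1-2\sqrt2,\, 2)$.
For type B it also has a root $\tau' < 1 - 2\sqrt2$.
\end{enumerate}
\end{definition}

Type B serves only for Picard number $0$.
Fix an admissible pair and a root $\tau$ as in (C4).
Define a polynomial of degree $22$ with simple roots by
$$
\varphi(z) := S(z) D(z), \qquad
D(z) := \begin{cases}
(z-1)(z+1) \prod_{j \in J} \rC_j(z) & \mbox{for type A}, \\
1 & \mbox{for type B}.
\end{cases}
$$
Its roots add up to $-1$ by (C1).
Put $\Lambda := \bZ[z]/(\varphi)$ and $V := \Lambda \otimes \bQ$, and let $F$ be
multiplication by $z$.
The space $V \otimes \bR$ is the sum of the planes
$E_\beta := \ker(F + F^{-1} - \beta)$, where $\beta$ runs over the roots of $\Phi$,
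together with the two lines $\ker(F \mp 1)$ for type A.

We use the following consequence of the reciprocity law; see
\cite[71:19 and 71:19a]{OMeara} or \cite[\S5]{BT}.

\begin{theorem} \label{thm:cft}
Let $K/k$ be a quadratic extension of number fields, and let $\Sigma$ consist of an even
number of places of $k$, none of them split in $K$.
Then some $u \in k^\times$ is a local norm from $K$ exactly at the places outside $\Sigma$.
\end{theorem}

\begin{proposition} \label{prop:lat}
There are a symmetric bilinear form on $V$ and a K3 lattice $L \subset V$, having $F$ as
an isometry, such that
\begin{enumerate}
\setlength{\itemsep}{-1pt}
\item[$(1)$] $E_\tau$ is positive definite and $N := L \cap \ker D(F)$ is negative definite,
\item[$(2)$] $L \otimes \bZ_p \cong \Lambda \otimes \bZ_p$ as $\bZ_p[F]$-modules for every
prime $p$.
\end{enumerate}
\end{proposition}

{\it Proof}.
We first make $\Lambda$ an even unimodular lattice and then correct its signature.
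Let $x \mapsto \bar{x}$ be the involution $z \mapsto z^{-1}$ of $\Lambda$, and let $\ell(x)$
be the coefficient of $z^{21}$ when $x$ is written in the basis $1, z, \dots, z^{21}$.
The pairing $\ell(xy)$ is unimodular, since its matrix has ones on the antidiagonal and
zeros above it.
Put $g := z^{10}$ for type A and $g := z^9(1-z^2)$ for type B.
This is a unit of $\Lambda$, in the latter case because $|\varphi(\pm1)| = 1$.
Hence
$$
\langle x, y \rangle := \ell(g x \bar{y})
= \sum_{\varphi(\zeta) = 0} \mu(\zeta)\, x(\zeta)\, y(\zeta^{-1}), \qquad
\mu(\zeta) := \frac{g(\zeta)}{\varphi'(\zeta)},
$$
is an $F$-invariant unimodular pairing; the second equality is Lagrange interpolation.
For $\zeta \neq \pm1$ and $\beta = \zeta + \zeta^{-1}$, differentiation gives
\begin{equation} \label{eqn:mu}
\mbox{type A:} \quad \mu(\zeta) = \frac{1}{(\beta^2-4)\Phi'(\beta)}, \quad
\mu(\pm1) = \frac{\pm1}{2\Phi(\pm2)}; \qquad\quad
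\mbox{type B:} \quad \mu(\zeta) = \frac{-1}{\Phi'(\beta)}.
\end{equation}
Thus $\mu(\zeta) = \mu(\zeta^{-1})$ and the pairing is symmetric.
It is even because $\langle z^i, z^i \rangle = \ell(g) = 0$ for all $i$.

The planes and lines listed above are mutually orthogonal, and $E_{\tau_0}$ has
signature $(1,1)$.
For type A both lines are negative, as $\Phi(2) < 0 < \Phi(-2)$.
For $\beta \in (-2,2)$ the plane $E_\beta$ is definite, and by \eqref{eqn:mu} it is positive
exactly when $\Phi'(\beta) < 0$.
There are nine or ten such roots $\beta$.
When they are listed in decreasing order, the signs of $\Phi'(\beta)$ are $-,+,-,\dots$,
so five planes are positive.
The product of the $\Phi'(\beta)$ over the roots of $\Psi_j$ has the sign of
$\ve_j r_j > 0$.
Therefore each $\Psi_j$ accounts for an even number of positive planes, and $R$ for an
odd number.

The algebra $V$ is the product of the fields $K = \bQ[z]/(S)$ and $K = \bQ[z]/(\rC_j)$,
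$j \in J$, and of two copies of $\bQ$ for type A.
Each $K$ is quadratic over $k = \bQ(w)$, whose real places are the roots of $R$ or of $\Psi_j$.
A root in $(-2,2)$ does not split in $K$, and the local norms there are the positive numbers.
For $\Psi_j$ let $\Sigma$ be the set of its roots with positive plane.
For $R$ let $\Sigma$ be the symmetric difference of the corresponding set and $\{\tau\}$.
All these sets have even cardinality.
Let $u \in V^\times$ have the components supplied by Theorem \ref{thm:cft}, and component $1$
in each copy of $\bQ$.
For the form
$$
(x,y) := \langle ux, y \rangle
$$
the only positive plane among the $E_\beta$ is $E_\tau$, and the lines stay negative.
So the signature is $(3,19)$ and $\ker D(F)$ is negative definite.

For every prime $p$ we have $u = a_p \bar{a}_p$ with $a_p \in (V \otimes \bQ_p)^\times$.
Units are norms of units in unramified extensions, so for almost all $p$ we may take
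$a_p \in (\Lambda \otimes \bZ_p)^\times$.
Hence there is a lattice $L \subset V$ with
$L \otimes \bZ_p = a_p^{-1}(\Lambda \otimes \bZ_p)$ for all $p$.
Multiplication by $a_p$ commutes with $F$ and satisfies
$\langle a_p x, a_p y \rangle = (x,y)$.
This proves (2) and shows that $L$ is even and unimodular with $F(L) = L$.
\hfill $\Box$

\begin{proposition} \label{prop:root}
The lattice $N$ has no vector $v$ with $(v,v) = -2$.
\end{proposition}

{\it Proof}.
For type B we have $N = 0$, so assume type A and suppose that $v$ exists.
Let $D_1$ be the monic polynomial of least degree $k \ge 1$ with $D_1(F)v = 0$, and write
$D = D_1 D_2$.
The definite lattice $M := L \cap \ker D_1(F)$ has rank $k$.
It contains the independent vectors $v, Fv, \dots, F^{k-1}v$, all of square $-2$, so
Hadamard's inequality gives
\begin{equation} \label{eqn:had}
|\det M| \le 2^k.
\end{equation}
Since $M$ is primitive in the unimodular lattice $L$, we have
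$|\det M| = [L : M \oplus M^\perp]$, where $M^\perp = L \cap \ker (S D_2)(F)$.
This index can be computed one prime at a time, so by Proposition \ref{prop:lat} (2) we may
compute it in $\Lambda$.
There the two kernels are $S D_2 \Lambda$ and $D_1 \Lambda$.
Thus
\begin{equation} \label{eqn:res}
|\det M| = \# \, \bZ[z]/(D_1, S D_2) = |\Res(D_1,S)| \cdot |\Res(D_1,D_2)|.
\end{equation}
Now $|\Res(z \mp 1, S)| = |R(\pm2)|$ and $|\Res(\rC_j, S)| = r_j^2$.
By (C2) and (C3) the first factor in \eqref{eqn:res} is at least $2^k$, and it is larger
than $2^k$ if $D_2 = 1$.
If $D_2 \neq 1$, then one of $D_1$, $D_2$ is divisible by $z-1$ and the other by $z+1$ or
by some $\rC_j$.
As $j$ is a prime power, $\rC_j(1)$ is a prime, so the second factor is at least $2$.
Both cases contradict \eqref{eqn:had}.
\hfill $\Box$

\section{Salem Trace Polynomials} \label{sec:poly}

For $n \ge 2$ define $h_n := P_n/Q_n$, where $P_n, Q_n \in \bZ[w]$ are given by
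$$
P_n := \prod_{0 < k < (n-1)/2} \Big( w - 2\cos\frac{2\pi k}{n-1} \Big), \qquad
Q_n := \prod_{0 < k \le n/2} \Big( w - 2\cos\frac{2\pi k}{n} \Big).
$$
We have $\deg Q_n = \lfloor n/2 \rfloor = \deg P_n + 1$, and the roots interlace because
$k/n < k/(n-1) < (k+1)/n$.
Hence $h_n$ is a sum of terms $\gamma/(w-\beta)$ with $\gamma > 0$ and $-2 \le \beta < 2$.
The roots of $Q_n$ add up to $-1$ for odd $n$ and to $-2$ for even $n$.
We need only
\begin{gather*}
h_2 = \frac{1}{w+2}, \quad h_3 = \frac{1}{w+1}, \quad h_4 = \frac{w+1}{w(w+2)}, \quad
h_5 = \frac{w}{w^2+w-1}, \quad h_7 = \frac{w^2-1}{w^3+w^2-2w-1}, \\[1mm]
h_8 = \frac{w^3+w^2-2w-1}{w(w+2)(w^2-2)}, \qquad
h_{11} = \frac{w^4-3w^2+1}{w^5+w^4-4w^3-3w^2+3w+1}.
\end{gather*}
Note that $h_n(2) = (n-1)/(2n)$ and that $Q_n = \Psi_n$ for an odd prime $n$.

\begin{lemma} \label{lem:int}
Let $H = w - a + \sum_{n \in I} c_n h_n$, where $I$ is a nonempty finite set of pairwise coprime
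integers $n \ge 2$ and $a$, $c_n$ are positive integers.
Suppose that $H(2) < 0$.
Put $Q := \prod_{n \in I} Q_n$ and let $b$ be its largest root.
Then $R := QH$ is a monic integral polynomial, coprime to $Q$.
It has exactly one root between any two consecutive roots of $Q$, one root
$\tau_1 \in (b,2)$, one root $\tau_0 > 2$, and no others.
The sum of its roots is $a$ plus the sum of the roots of $Q$.
\end{lemma}

{\it Proof}.
The roots of $Q$ are simple, and each is a pole of $H$ with positive residue.
So $H$ passes from $+\infty$ to $-\infty$ between consecutive poles.
It also changes sign on $(b,2)$ and on $(2,\infty)$.
This accounts for all $\deg Q + 1$ roots of $R$.
Finally, $R - (w-a)Q$ has degree at most $\deg R - 2$.
\hfill $\Box$

\begin{table}[ht]
\centerline{
\begin{tabular}{rlcr}
\hline
$\rho$ & $H(w)$ & $J$ & $R(2)$ \\
\hline
$0$  & $w-4+h_3+2h_5+h_7+h_8$     & $\emptyset$  & $-1$ \\
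$2$  & $w-4+2h_2+h_3+h_5+h_{11}$  & $\emptyset$  & $-206$ \\
$4$  & $w-5+2h_3+2h_4+h_5+h_7$    & $\{3\}$      & $-634$ \\
$6$  & $w-5+2h_2+h_3+2h_5+h_7$    & $\{5\}$      & $-394$ \\
$8$  & $w-4+2h_2+2h_5+h_7$        & $\{4,5\}$    & $-38$ \\
$10$ & $w-5+2h_2+2h_3+3h_7$       & $\{3,7\}$    & $-46$ \\
$12$ & $w-5+2h_2+h_3+5h_5$        & $\{5,7\}$    & $-10$ \\
$14$ & $w-5+3h_2+5h_5$            & $\{3,5,7\}$  & $-5$ \\
$16$ & $w-4+2h_2+2h_3$            & $\{5,11\}$   & $-10$ \\
$18$ & $w-3+2h_2$                 & $\{3,7,16\}$ & $-2$ \\
\hline
\end{tabular}}
\caption{The ten pairs $(R,J)$, where $R = QH$.}
\label{tab:main}
\end{table}

Lemma \ref{lem:int} applies to every row of Table \ref{tab:main}, and $\deg R = 11 - \rho/2$.
In each row exactly one index $n$ is even, and $|R(-2)|$ is its coefficient $c_n$.
Indeed $P_2$, $P_4$, $P_8$ and $Q_3$, $Q_5$, $Q_7$, $Q_{11}$ all take the values $\pm1$ at $-2$.
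For $\rho = 12, 14, 16, 18$ the polynomial $R$ is, respectively,
$$
w^5-w^4-8w^3+w^2+14w+6, \quad w^4-2w^3-6w^2+6w+7, \quad w^3-w^2-6w-2, \quad w^2-w-4.
$$

\begin{lemma} \label{lem:irr}
The ten polynomials $R$ are irreducible.
\end{lemma}

{\it Proof}.
For $\rho = 16, 18$ there is no integer root, and for $\rho = 14$ the polynomial $R(w-1)$ is
Eisenstein at $2$.
Let $\rho \le 12$ and suppose that $R$ is reducible.
Some irreducible factor has all its roots in $(-2,2)$, so by Kronecker's theorem it is a
$\Psi_j$.
Then $R(\omega_j) = 0$ and $\Psi_j(\pm2)$ divides $R(\pm2)$.
Recall that
\begin{equation} \label{eqn:val}
\Psi_j(2) = p \quad \mbox{if $j$ is a power of a prime $p$}, \qquad
\Psi_6(-2) = -3, \qquad \Psi_{10}(-2) = 5.
\end{equation}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\centerline{
\begin{tabular}{c|cccccc}
\hline
$\rho$ & $2$ & $4$ & $6$ & $8$ & $10$ & $12$ \\
\hline
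$H(0)$ & $-1$ & pole & $-2$ & $-2$ & $1$ & $-3$ \\
$H(\sqrt2)$ & $\sqrt2-2$ & $2\sqrt2-3$ & $1-\sqrt2$ & $3-2\sqrt2$ & $2\sqrt2-2$ & $6-4\sqrt2$ \\
$H(\sqrt3)$ & $\frac{3\sqrt3-5}{2}$ & $\frac{4\sqrt3-9}{3}$ & $\frac{3\sqrt3-7}{2}$ &
$\sqrt3-2$ & $10-6\sqrt3$ & $\frac{19\sqrt3-33}{2}$ \\
\hline
\end{tabular}}
\caption{Values of $H$ at $\omega_4$, $\omega_8$, $\omega_{12}$.}
\label{tab:val}
\end{table}

First let $2 \le \rho \le 12$.
Here $b < \sqrt3$, and $H$ is positive on $(b,\tau_1)$.
Table \ref{tab:val} shows that $H(\sqrt3) < 0$ for $\rho \ge 4$, while for $\rho = 2$ we have
$$
H(7/4) = -\tfrac94 + \tfrac{8}{15} + \tfrac{4}{11} + \tfrac{28}{61} + \tfrac{1220}{1451} < 0.
$$
Thus $\omega_j \le \tau_1 < 7/4 < \omega_{13}$, that is, $j \le 12$.
The same table excludes $j = 4, 8, 12$.
By \eqref{eqn:val}, the equality $|R(-2)| = 2$ excludes $j = 6, 10$.
The values of $R(2)$ exclude $j = 3,5,7,9,11$, except for $j = 5$ when $\rho = 12$.
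In that case $\Psi_5$ divides $Q$, so it does not divide $R$.

Next let $\rho = 0$, so that $b = \sqrt2$.
Since $|R(\pm2)| = 1$, \eqref{eqn:val} forces $j \ge 12$, whence $\omega_j = \tau_1$.
On $(b,\infty)$ the function $H$ is convex, with
$$
H(2) = -\tfrac{1}{1680}, \qquad
H'(2) = 1 - \tfrac19 - \tfrac25 - \tfrac27 - \tfrac{21}{64} < -\tfrac{1}{10}.
$$
Hence $2 - \tau_1 < 1/168$.
But $\deg \Psi_j \le 10$ implies $j \le 66$, and so
$2 - \omega_j \ge 4\sin^2(\pi/66) > 1/168$, a contradiction.
\hfill $\Box$

\begin{proposition} \label{prop:adm}
Every pair $(R,J)$ in Table $\ref{tab:main}$ is admissible.
\end{proposition}

{\it Proof}.
By Lemmas \ref{lem:int} and \ref{lem:irr} each $R$ is a Salem trace polynomial.
The first row is of type B, and a count of degrees shows that the others are of type A.
The roots of $\Psi_4 = w$ and of $\Psi_{16} = w^4-4w^2+2$ add up to $0$.
So the sum of the roots of $\Phi$ is $a-2$ minus the number of odd elements of $I$ minus the
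number of odd elements of $J$.
This is $-1$ in every row, which is (C1).

\begin{table}[ht]
\centerline{
\begin{tabular}{rllll}
\hline
$\rho$ & $j$ & $R$ modulo $\Psi_j$ & $r_j$ & $\ve_j$ \\
\hline
$4$  & $3$        & $2$                              & $2$             & $+$ \\
$6$  & $5$        & $-2(2w+3)$                       & $-4$            & $-$ \\
$8$  & $4;\ 5$    & $-4;\ \ -2(w+2)$                 & $-4;\ 4$        & $-;\ +$ \\
$10$ & $3;\ 7$    & $2;\ \ 3(w-1)(w+1)^2(w+2)$       & $2;\ 27$        & $+;\ +$ \\
$12$ & $5;\ 7$    & $5(w+2);\ \ 2(w+1)^2$            & $25;\ 8$        & $+;\ +$ \\
$14$ & $3;\ 5;\ 7$ & $-2;\ \ 5(w+1);\ \ -(w^2-w-4)$  & $-2;\ -25;\ -13$ & $-;\ -;\ -$ \\
$16$ & $5;\ 11$   & $-(3w+4);\ \ w^3-w^2-6w-2$       & $-5;\ 67$       & $-;\ +$ \\
$18$ & $3;\ 7;\ 16$ & $-2;\ \ w^2-w-4;\ \ w^2-w-4$   & $-2;\ 13;\ -34$ & $-;\ +;\ -$ \\
\hline
\end{tabular}}
\caption{Verification of (C2).}
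\label{tab:res}
\end{table}

Condition (C2) is read off from Table \ref{tab:res}, which is obtained as follows.
List the roots $2\cos(2\pi k/j)$ of $\Psi$ by increasing $k/j \in (0,1/2)$.
The signs of $\Psi'$ at them are $+,-,+,\dots$, and this gives $\ve_j$.
A linear factor $w-c$ in the third column contributes $(-1)^{\deg \Psi_j}\Psi_j(c)$ to $r_j$.
Modulo $w^2-w-4$ we have $\Psi_7 \equiv 4w+7$ and $\Psi_{16} \equiv 5w+6$, of norms $13$ and $-34$.
Modulo $w^3-w^2-6w-2$ we have $\Psi_{11} \equiv 15w^2+31w+9$.
Multiplying this by $1, w, w^2$ and noting that both degrees are odd, we find
$$
r_{11} = -\det \begin{pmatrix} 9 & 31 & 15 \\ 30 & 99 & 46 \\ 92 & 306 & 145 \end{pmatrix} = 67.
$$

For $\rho \ge 2$ we have $|R(\pm2)| \ge 2$.
The strict inequality required in (C3) is $|R(2)| > 2$ for $\rho \le 16$, and $r_7 > 8$ for
$\rho = 18$.

For (C4) take $\tau = \tau_1$.
If $\rho \le 16$ then $\tau_1 > b \ge -1$, and if $\rho = 18$ then
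$\tau_1 = (1-\sqrt{17})/2 > 1-2\sqrt2$.
For $\rho = 0$ the residue of $H$ at $-2$ is $1/4$ and all other poles exceed $-1.9$.
Hence $H(-1.9) < -5.9 + 2.5 < 0$, and $R$ has a root $\tau' < -1.9 < 1-2\sqrt2$.
\hfill $\Box$

\section{Fixed Point Formulas} \label{sec:fpf}

Let $(R,J)$ be admissible and let $L$, $F$, $N$, $\tau$ be as in \S\ref{sec:lat}.
Choose a root $\delta$ of $S$ with $\delta + \delta^{-1} = \tau$.
We use two basic theorems on K3 surfaces \cite[Chap.~VIII, (14.2) and (11.1)]{BHPV}.
By the surjectivity of the period map, any $\eta \in L \otimes \bC$ with $(\eta,\eta) = 0$ and
$(\eta,\bar\eta) > 0$ is the class of a holomorphic $2$-form on a K3 surface $X$ with
$H^2(X,\bZ) = L$.
By the Torelli theorem, an isometry of $H^2(X,\bZ)$ is induced by an automorphism if it preserves
$\bC\eta$, the positive cone and the set of effective classes.

\begin{proposition} \label{prop:K3}
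There are a K3 surface $X$ without compact curves, of Picard number $22 - 2\deg R$, and an
automorphism $f$ of $X$ with $f^* = F$ and special eigenvalue $\delta$.
\end{proposition}

{\it Proof}.
Let $\eta$ be an eigenvector of $F$ for $\delta$.
Then $(\eta,\eta) = 0$ because $\delta^2 \neq 1$, and $(\eta,\bar\eta) > 0$ because $E_\tau$ is
positive.
Let $X$ be the corresponding K3 surface.
By Galois conjugation, an integral class orthogonal to $\eta$ is orthogonal to all of $\ker S(F)$.
Hence $\Pic(X) = N$, which has rank $22 - 2\deg R$.

An irreducible compact curve has a nonzero class, since $X$ is K\"ahler, and its square is at
least $-2$ by adjunction.
As $N$ is even and negative definite, the square would be $-2$.
So there is no such curve by Proposition \ref{prop:root}.
A real eigenvector of $F$ for $\lambda > 1$ is isotropic and orthogonal to $\eta$.
Up to sign it lies on the boundary of the positive cone, so $F$ preserves that cone.
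The Torelli theorem now gives $f$.
\hfill $\Box$

\begin{proposition} \label{prop:fix}
The map $f$ has exactly one fixed point $p$.
If the eigenvalues of $(df)_p$ are written as $\delta^{1/2}\alpha$ and $\delta^{1/2}\alpha^{-1}$, then
\begin{equation} \label{eqn:A}
(\alpha + \alpha^{-1})^2 = \frac{(\tau+1)^2}{\tau+2} = \tau + \frac{1}{\tau+2}.
\end{equation}
\end{proposition}

{\it Proof}.
The fixed point set is a proper analytic subset of $X$, so it is finite for lack of curves.
By the topological Lefschetz formula, the multiplicities of the fixed points add up to
$2 + \Tr\, F = 1$.
Multiplicities are positive for a holomorphic map.
Hence there is a single fixed point $p$, and $\det(1-(df)_p) \neq 0$.
The holomorphic Lefschetz formula \cite[Chap.~3, \S4]{GH} then reads
$$
1 + \delta^{-1} = \sum_{q=0}^2 (-1)^q\, \Tr\, f^*|H^{0,q}(X) = \frac{1}{\det(1-(df)_p)}
= \frac{1}{1 - \delta^{1/2}(\alpha+\alpha^{-1}) + \delta}.
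$$
With $s := \delta^{1/2} + \delta^{-1/2}$ this says $\alpha + \alpha^{-1} = s - s^{-1}$.
Squaring and using $s^2 = \tau+2$ gives \eqref{eqn:A}.
\hfill $\Box$

\section{Siegel Disks} \label{sec:SD}

The following local theorem combines Siegel--Sternberg linearization with the Baker--Fel'dman
estimate for linear forms in logarithms \cite[Theorem 5.1]{McMullen1}.

\begin{theorem} \label{thm:lin}
Let $f$ be a holomorphic germ of $(\bC^2,0)$ to itself.
If the eigenvalues of $(df)_0$ are algebraic, of modulus one and multiplicatively independent,
then $0$ is the center of a Siegel disk.
\end{theorem}

\begin{lemma} \label{lem:SD}
The point $p$ in Proposition $\ref{prop:fix}$ is the center of a Siegel disk.
\end{lemma}

{\it Proof}.
On $(-2,2)$ the function $(w+1)^2/(w+2)$ is nonnegative, and it is at most $4$ exactly when
$w \ge 1-2\sqrt2$.
By \eqref{eqn:A} and (C4), $\alpha$ is therefore algebraic of modulus one, and so are both
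eigenvalues.

Suppose that $(\delta^{1/2}\alpha)^m (\delta^{1/2}\alpha^{-1})^n = 1$ with $(m,n) \neq (0,0)$.
Then
\begin{equation} \label{eqn:dep}
\alpha^{2(n-m)} = \delta^{m+n},
\end{equation}
and $m \neq n$ because $\delta$ is not a root of unity.
Since $\delta$ is an algebraic unit, so is $\alpha$.
By \eqref{eqn:A} the number $1/(\tau+2)$ is then an algebraic integer, that is, $|R(-2)| = 1$.
For type A this contradicts (C3).
For type B, take an automorphism $\sigma$ of $\overline{\bQ}$ with $\sigma(\tau) = \tau'$.
Then $|\sigma(\delta)| = 1$, so $|\sigma(\alpha)| = 1$ by \eqref{eqn:dep}.
Applying $\sigma$ to \eqref{eqn:A} gives $(\tau'+1)^2/(\tau'+2) \le 4$, which contradicts (C4).
Thus Theorem \ref{thm:lin} applies.
\hfill $\Box$ \par\medskip

{\it Proof of Theorem $\ref{thm:main}$}.
Suppose that an automorphism $f$ of $X$ has a Siegel disk with multipliers $\alpha_1, \alpha_2$.
Then $\delta = \alpha_1\alpha_2$ is an algebraic integer of modulus one which is not a root of unity.
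Hence $\delta$ is not real, and $\delta + \delta^{-1}$ is real but not rational.
So $d := [\bQ(\delta):\bQ]$ is even and at least $4$.
The map $\pi : H^2(X,\bQ) \to \bC$, $x \mapsto (x,\eta)$, has kernel $\Pic(X) \otimes \bQ$ and
satisfies $\pi(x) = \delta\,\pi(f^*x)$.
Its image is therefore a nonzero vector space over $\bQ(\delta)$.
Thus $22 - \rho(X)$ is a positive multiple of $d$, and $\rho(X) \in \{0,2,\dots,18\}$.

Conversely, given $\rho$ in this set, Proposition \ref{prop:adm} provides an admissible pair with
$22 - 2\deg R = \rho$.
Propositions \ref{prop:K3} and \ref{prop:fix} and Lemma \ref{lem:SD} then give $X$ and $f$ with all
the stated properties.
\hfill $\Box$

\end{document}
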